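\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Sp}{\mathrm{Sp}(-\Delta)}
\newcommand{\En}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]

\title[The non-coercive Br\'ezis-Nirenberg problem by duality]{Least-energy solutions of the non-coercive Br\'ezis-Nirenberg problem in dimension $3$: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\R^3$ be a smooth bounded domain and let $\la$ lie between two consecutive Dirichlet eigenvalues of $-\Delta$. A theorem of Cheikh Ali and Premoselli describes, in four points, the least-energy solutions of
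\begin{equation}\tag{$*$}
-\Delta u-\la u=u^5\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om
\end{equation}
below the Sobolev level. We give a short proof based on the dual variational problem, which uses no weighted eigenvalues, no second variation and no pointwise blow-up analysis. It yields the first two points in full. It yields the last two unless $(*)$ has a solution exactly at the Sobolev level for the threshold value of $\la$. This exception is absent from the original statement, but it cannot be removed: we show that the last two points, as originally stated, are false for some ellipsoids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Least-energy solutions above the first eigenvalue}
Throughout, $\Om\subset\R^3$ is a smooth bounded domain, $\Lambda_1<\Lambda_2<\cdots$ are the distinct Dirichlet eigenvalues of $-\Delta$ in $\Om$, and $I_i=(\Lambda_i,\Lambda_{i+1})$. We write
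$$S=3\,(\pi/2)^{4/3}$$
for the best constant in the Sobolev inequality $S\|v\|_6^2\le\|\nabla v\|_2^2$. It is denoted by $K_3^{-2}$ in \cite{CP}. Our subject is the Br\'ezis-Nirenberg problem
\begin{equation}\label{BN}
-\Delta u-\la u=u^5\quad\text{in }\Om,\qquad u\in H^1_0(\Om).
\end{equation}
The energy of $u$ is $E(u)=\int_\Om u^6\,dx$. Following \cite{CP} we set
$$\En_\la(\Om)=\inf\big\{E(u):\ u\ne0\text{ solves \eqref{BN}}\big\},$$
with $\En_\la(\Om)=-\infty$ when there is no non-zero solution. A solution realising this infimum is a \emph{least-energy solution}. For $\la\notin\Sp$ the Dirichlet Green's function $G_\la$ of $-\Delta-\la$ defines the \emph{mass function}
$$m_\la(x)=\lim_{y\to x}\Big(G_\la(x,y)-\frac1{4\pi|x-y|}\Big).$$
Two thresholds are attached to each spectral gap:\footnote{In \cite{CP} the definition of $\bar\la_i$ is printed with $K_3^{-2}$, while the statements and proofs use $K_3^{-3}=S^{3/2}$. We adopt the intended value, as does \cite{LVWW}. With the printed one, point (3) of \cite[Theorem 1.1]{CP} would already fail for a ball, by Theorems \ref{main}(3) and \ref{counter}(1) below.}
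\begin{equation}\label{thresholds}
\begin{aligned}
\la_{i,*}&=\inf\big\{\la\in I_i:\ m_\la(x)>0\text{ for some }x\in\Om\big\},\\
\bar\la_i&=\inf\big\{\la\in I_i:\ -\infty<\En_\la(\Om)<S^{3/2}\big\}.
\end{aligned}
\end{equation}

\medskip

The coercive range $0<\la<\Lambda_1$ was first studied by Br\'ezis and Nirenberg \cite{BrN}. There the two thresholds coincide, as was conjectured by Br\'ezis \cite{Brezis} and proven by Druet \cite{Druet}. Esposito \cite{Esposito} simplified the blow-up part of that proof by means of integral estimates and an expansion of the energy around a bubble; see also \cite{FKK}. Above $\Lambda_1$, solutions were found to the left of each eigenvalue in \cite{CFS}, and least-energy solutions in dimensions $n\ge4$ were found in \cite{SWW}. The role of the mass above $\Lambda_1$ was discovered by Cheikh Ali and Premoselli \cite{CP}. Their main theorem is recalled in the recent work \cite{LVWW}, and we know of no proof of it besides the original one. We prove it in the following corrected form.

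\begin{theo}\label{main}
Let $\Om\subset\R^3$ be a smooth bounded domain and let $i\ge1$.
\begin{enumerate}
\item The thresholds satisfy $\Lambda_i\le\bar\la_i\le\la_{i,*}<\Lambda_{i+1}$.
\item For $\la\in I_i$,
$$-\infty<\En_\la(\Om)<S^{3/2}\quad\iff\quad\la>\bar\la_i.$$
For every $\la\in(\bar\la_i,\Lambda_{i+1})$ a least-energy solution exists. On this interval $\la\mapsto\En_\la(\Om)$ is Lipschitz and strictly decreasing, and it tends to $0$ as $\la\uparrow\Lambda_{i+1}$.
\item Suppose that $\bar\la_i>\Lambda_i$. Then $\En_\la(\Om)\to S^{3/2}$ as $\la\downarrow\bar\la_i$, and at least one of the following holds:
\begin{itemize}
\item[(a)] $\bar\la_i=\la_{i,*}$;
\item[(b)] for $\la=\bar\la_i$, \eqref{BN} has a solution of energy exactly $S^{3/2}$.
\end{itemize}
\item Suppose that $\bar\la_i>\Lambda_i$ and that \eqref{BN} has a non-zero solution for some $\la\in[\Lambda_i,\bar\la_i]$. Then $\En_\la(\Om)\ge S^{3/2}$. If equality holds then, unless $\la=\bar\la_i$ and {\rm(b)} occurs, $\En_\la(\Om)$ is not attained and the solutions of \eqref{BN} form a non-compact subset of $H^1_0(\Om)$.
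\end{enumerate}
\end{theo}

Points (1) and (2) contain points (1) and (2) of \cite[Theorem 1.1]{CP} and the existence result \cite[Corollary 1.1]{CP}. The whole of \cite[Theorem 1.1]{CP} is recovered by adding a single claim to Theorem \ref{main}, namely that (b) does not occur. Conversely, points (3) and (4) of that theorem imply this claim. We do not prove the claim, because it is false.

\begin{theo}\label{counter}
For $t\ge1$ let $\Om_t=\{x\in\R^3:\ x_1^2+x_2^2+t^{-2}x_3^2<1\}$.
\begin{enumerate}
\item For the ball, $\Lambda_1(\Om_1)<\bar\la_1(\Om_1)$.
\item For all large $t$, $\ \Lambda_1(\Om_t)=\bar\la_1(\Om_t)<\la_{1,*}(\Om_t)$.
\item For all $t$ in some non-empty open interval,
$$\Lambda_1(\Om_t)<\bar\la_1(\Om_t)<\la_{1,*}(\Om_t).$$
\end{enumerate}
\end{theo}

Under the assumption $\bar\la_i>\Lambda_i$, point (3) of \cite[Theorem 1.1]{CP} asserts that $\bar\la_i=\la_{i,*}$, and point (4) asserts that no non-zero solution has energy below $S^{3/2}$ when $\la\in[\Lambda_i,\la_{i,*}]$. Both assertions fail for the ellipsoids of Theorem \ref{counter}(3). Thus Theorem \ref{main} proves the statement of \cite{CP} for every pair $(\Om,i)$ for which it is true, and says what happens for the others. Theorem \ref{counter}(2) also answers the question, asked in \cite{CP}, of whether $\bar\la_i=\Lambda_i<\la_{i,*}$ is possible.

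\subsection{Strategy of proof of Theorems \ref{main} and \ref{counter}}
In \cite{CP} solutions are obtained by minimising a weighted min-max eigenvalue over all weights. That requires a spectral theory for rough weights, one-sided derivatives of eigenvalues and a relaxation scheme. We maximise instead the quadratic form of $(-\Delta-\la)^{-1}$ on the unit sphere of $L^{6/5}(\Om)$. The negative directions of $-\Delta-\la$ then need no separate treatment. The kernel of this form is $G_\la$, so its singular part is controlled by the sharp Hardy-Littlewood-Sobolev inequality and its regular part produces the mass.

The dual method is classical. Ambrosetti and Struwe \cite{AS} applied it to the Br\'ezis-Nirenberg problem, and as they do we return to the original equation to obtain compactness. Ev\'equoz and Ye\c sil \cite{EY} compared the resolvent kernel with the Newtonian one to study dual ground states of the critical Helmholtz equation in $\R^n$. That a positive mass gives a strict inequality is an idea of Schoen \cite{Schoen} and Br\'ezis \cite{Brezis}.

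The step that we believe to be new concerns the converse: solutions of energy at most $S^{3/2}$ can only concentrate at an interior point of non-negative mass. In \cite{CP} the corresponding step uses a bubble decomposition, the coercivity of the linearised operator, pointwise estimates and a Pohozaev identity. Here a weak-type estimate shows that $u^5/\|u^5\|_1$ tends to a Dirac mass, up to sign. Inserting this function in the Hardy-Littlewood-Sobolev inequality gives the result, without any bubble being extracted.

For Theorem \ref{counter} we treat the ball by symmetrising $u^+$ and $u^-$ separately, and long ellipsoids by the spectral gap criterion of \cite{CFS}. The thresholds are monotone with respect to the domain, hence continuous in $t$, and the counterexample lies between these two cases.

\subsection{Structure of the paper}
Sections \ref{sec:dual} and \ref{sec:attain} introduce and solve the dual problem, and Section \ref{sec:conc} deals with concentration. With the elementary facts on $G_\la$ in Appendix \ref{app:mass}, this is all that Theorem \ref{main} requires. Section \ref{sec:domain} and Appendix \ref{app:ball} serve only for Theorem \ref{counter}. Both theorems are proven in Section \ref{sec:proofs}, where we also locate the error in \cite{CP}. No result of \cite{CP} is used.

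\section{The dual problem and its properties}\label{sec:dual}

Let $\Gamma(x)=(4\pi|x|)^{-1}$. For a kernel $K$ we write $K[f]=\iint K(x,y)f(x)f(y)\,dx\,dy$, and a function of one variable such as $\Gamma$ stands for the kernel $\Gamma(x-y)$. Functions are extended by zero outside their domain. The sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb}, which for these exponents is the dual form of Sobolev's inequality, reads
\begin{equation}\label{HLS}
\Gamma[f]\le S^{-1}\|f\|_{6/5}^2\quad\text{for all }f\in L^{6/5}(\R^3).
\end{equation}
Equality holds for $F(x)=\frac3{4\pi}(1+|x|^2)^{-5/2}$ and for its multiples, translates and dilates. We have $\int F\,dx=1$ and $\Gamma*F=\frac1{4\pi}(1+|x|^2)^{-1/2}\le\Gamma$.

Fix $i\ge1$. Let $(\vp_n)$ be an orthonormal basis of $L^2(\Om)$ of Dirichlet eigenfunctions, with eigenvalues $\la_1<\la_2\le\cdots$, and let $\hat f_n=\int_\Om f\vp_n\,dx$. For $\la\notin\Sp$ the operator $T_\la=(-\Delta-\la)^{-1}$ is bounded from $L^{6/5}(\Om)\subset H^{-1}(\Om)$ to $H^1_0(\Om)$. For $\la\in I_i$ we define
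\begin{equation}\label{defmu}
q_\la(f)=\int_\Om fT_\la f\,dx=G_\la[f]=\sum_n\frac{\hat f_n^2}{\la_n-\la},
\qquad
\frac1{\mu(\la)}=\sup_{f\ne0}\frac{q_\la(f)}{\|f\|_{6/5}^2}.
\end{equation}
The supremum is finite. Testing it with an eigenfunction for $\Lambda_{i+1}$ and using $\|f\|_{6/5}\le|\Om|^{1/3}\|f\|_2$ gives
\begin{equation}\label{gap}
0<\mu(\la)\le|\Om|^{2/3}(\Lambda_{i+1}-\la).
\end{equation}
The series in \eqref{defmu} shows that $\mu$ is non-increasing in $I_i$. If $u\ne0$ solves \eqref{BN} then $T_\la(u^5)=u$, so that
\begin{equation}\label{lower}
\frac{q_\la(u^5)}{\|u^5\|_{6/5}^2}=E(u)^{-2/3},\qquad\text{and therefore}\qquad E(u)\ge\mu(\la)^{3/2}.
\end{equation}

\begin{prop}\label{prop:test}
For $\la\in I_i$ we have $\mu(\la)\le S$. The inequality is strict if $m_\la(x_0)>0$ for some $x_0\in\Om$.
\end{prop}

\begin{proof}
Take any $x_0\in\Om$ and a ball $B\subset\subset\Om$ centred at $x_0$. Let $F_\ve=\ve^{-3}F((\cdot-x_0)/\ve)$ and $f_\ve=F_\ve\mathbf 1_B$. Since $\Gamma*F_\ve\le\Gamma(\cdot-x_0)$ and $\int_{\R^3\setminus B}F_\ve\,dx\to0$ as $\ve\to0$,
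$$\Gamma[f_\ve]\ge\Gamma[F_\ve]-2\int_{\R^3\setminus B}F_\ve\,(\Gamma*F_\ve)\,dx\ge S^{-1}\|f_\ve\|_{6/5}^2-o(1).$$
The kernel $G_\la-\Gamma$ is continuous in $\Om\times\Om$ by Lemma \ref{lem:green}, and $f_\ve\,dx\rightharpoonup\delta_{x_0}$. Hence
$$q_\la(f_\ve)\ge S^{-1}\|f_\ve\|_{6/5}^2+m_\la(x_0)-o(1).$$
This proves the second assertion. It also proves the first, because $\|f_\ve\|_{6/5}\to\infty$.
\end{proof}

\section{Solving the dual problem under a strict inequality}\label{sec:attain}

\begin{prop}\label{prop:attain}
If $\la\in I_i$ and $\mu(\la)<S$, then \eqref{BN} has a least-energy solution and $\En_\la(\Om)=\mu(\la)^{3/2}$.
\end{prop}

\begin{proof}
Write $\mu=\mu(\la)$. The functional $\Phi(f)=\mu^{-1}\|f\|_{6/5}^2-q_\la(f)$ is non-negative and $C^1$ on $L^{6/5}(\Om)$, and $\Phi(g_j)\to0$ for some sequence with $\|g_j\|_{6/5}=\mu^{5/4}$. Ekeland's principle \cite{Ekeland} provides $f_j$ with $\|f_j-g_j\|_{6/5}\to0$ and
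$$\tfrac12\Phi'(f_j)=\mu^{-1}\|f_j\|_{6/5}^{4/5}f_j^{1/5}-T_\la f_j\to0\quad\text{in }L^6(\Om).$$
The functions $u_j=T_\la f_j$ are bounded in $H^1_0(\Om)$ and satisfy $\|u_j-f_j^{1/5}\|_6\to0$. Consequently
$$-\Delta u_j-\la u_j=u_j^5+o(1)\ \text{ in }L^{6/5}(\Om),\qquad E(u_j)\to\mu^{3/2}.$$
A subsequence converges weakly in $H^1_0(\Om)$ and strongly in $L^5(\Om)$. Its limit $u$ solves \eqref{BN}, and $E(u)\le\mu^{3/2}$. If $u=0$ then $SE(u_j)^{1/3}\le\|\nabla u_j\|_2^2=E(u_j)+o(1)$, which contradicts $\mu<S$. So $u\ne0$, and \eqref{lower} finishes the proof.
\end{proof}

\begin{prop}\label{prop:lambda}
The function $\mu$ is Lipschitz in $I_i$, with constant $|\Om|^{2/3}$. Moreover, if $\Lambda_i\le\la<\nu<\Lambda_{i+1}$ and $u\ne0$ solves \eqref{BN}, then $E(u)>\mu(\nu)^{3/2}$.
\end{prop}

\begin{proof}
If $u$ solves \eqref{BN}, the coefficients of $u^5$ are $(\la_n-\la)\hat u_n$, and $E(u)=\sum_n(\la_n-\la)\hat u_n^2$. Thus, for every $\nu\in I_i$,
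\begin{equation}\label{identity}
q_\nu(u^5)=E(u)+(\nu-\la)\sum_n\frac{\la_n-\la}{\la_n-\nu}\,\hat u_n^2.
\end{equation}
When $\Lambda_i\le\la<\nu$ the terms of this sum are non-negative, and they do not all vanish since $u^5\ne0$. Dividing by $\|u^5\|_{6/5}^2=E(u)^{5/3}$ gives the second assertion.

Now let $\nu<\la$ be in $I_i$. We claim that
\begin{equation}\label{lip}
0\le\frac1{\mu(\la)}-\frac1{\mu(\nu)}\le(\la-\nu)\,\frac{\la-\Lambda_i}{\nu-\Lambda_i}\,\frac{|\Om|^{2/3}}{\mu(\la)^2}.
\end{equation}
If $\mu(\la)=S$ then $\mu(\nu)=S$ and this is clear. Otherwise apply \eqref{identity} to the solution given by Proposition \ref{prop:attain}. Each quotient in the sum is at most $\frac{\la-\Lambda_i}{\nu-\Lambda_i}$, and $\|u\|_2^2\le|\Om|^{2/3}E(u)^{1/3}$. Dividing by $E(u)^{5/3}$ gives \eqref{lip}. It follows that $\mu$ is locally Lipschitz, and letting $\nu\uparrow\la$ shows that $|\mu'|\le|\Om|^{2/3}$ almost everywhere.
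\end{proof}

\section{The sign of the mass at a concentration point}\label{sec:conc}

We use the splitting $G_\la=G_0+R_\la$, $G_0=\Gamma+H_0$ of Appendix \ref{app:mass}. Here $G_0\ge0$, the kernel $H_0$ is continuous in $\Om\times\Om$ with $H_0\le-c_\Om<0$, and $R_\la$ is continuous up to the boundary, where it vanishes.

\begin{prop}\label{prop:conc}
Let $\nu_j\to\nu$ in $I_i$ and let $u_j\ne0$ solve \eqref{BN} with $\la=\nu_j$. Assume that $E(u_j)\le S^{3/2}$ and that $u_j\rightharpoonup0$ in $H^1_0(\Om)$. Then $m_\nu(x_0)\ge0$ for some $x_0\in\Om$.
\end{prop}

\begin{proof}
\textbf{Step 1: concentration in $L^6$.} This is the reverse H\"older argument of Lions \cite{Lions}. Let $u_j^\pm=\max(\pm u_j,0)$. Along a subsequence, $S^{-3/2}(u_j^\pm)^6dx$ converge weakly to measures $\omega_\pm$ on $\overline\Om$ whose total masses add up to at most $1$. For $\chi\in C^\infty(\R^3)$, testing the equation with $\chi^2u_j^\pm$ and using $\|u_j\|_2\to0$ gives
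$$S\|\chi u_j^\pm\|_6^2\le\int_\Om|\nabla(\chi u_j^\pm)|^2dx=\int_\Om\chi^2(u_j^\pm)^6dx+o(1).$$
In the limit, $\big(\int\chi^6d\omega_\pm\big)^{1/3}\le\int\chi^2d\omega_\pm$. The choice $\chi=1$ shows that each of $\omega_\pm$ is zero or a probability measure. In the latter case there is equality in Jensen's inequality, so every $\chi^2$ is constant on the support, which is therefore a point. Replacing $u_j$ by $-u_j$ if necessary, we obtain $x_0\in\overline\Om$ such that, for each fixed $r>0$,
\begin{equation}\label{L6}
\int_{A_j}u_j^6\,dx\to0,\qquad\text{where }A_j=\{x\in\Om:\ u_j(x)<0\ \text{ or }\ |x-x_0|\ge r\}.
\end{equation}

\medskip

\textbf{Step 2: concentration in $L^5$.} Let $M_j=\int_\Om|u_j|^5dx$ and $f_j=u_j^5/M_j$. We claim that
\begin{equation}\label{L5}
f_j\,dx\rightharpoonup\delta_{x_0}\quad\text{and}\quad|f_j|\,dx\rightharpoonup\delta_{x_0}.
\end{equation}
Below, $C$ denotes constants independent of $j$. The kernels $R_{\nu_j}$ are uniformly bounded, so $|G_{\nu_j}|\le C\Gamma$ and $|u_j|\le C\,\Gamma*|u_j|^5$. We integrate this over $D=\{|u_j|>t\}$ and use $\int_D\Gamma(x-y)\,dx\le C|D|^{2/3}$. The result is $t|D|\le CM_j|D|^{2/3}$, that is,
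$$\big|\{|u_j|>t\}\big|\le CM_j^3t^{-3}\quad\text{for all }t>0.$$
Splitting according to whether $|u_j|\le\tau$ or $|u_j|>\tau$, we get
\begin{align*}
\int_{A_j}|u_j|^5dx&\le\int_0^\tau5t^4\big|\{|u_j|>t\}\big|\,dt+\frac1\tau\int_{A_j}u_j^6\,dx\\
&\le CM_j^3\tau^2+\frac1\tau\int_{A_j}u_j^6\,dx.
\end{align*}
With $\tau=\eta/M_j$ this becomes $\int_{A_j}|f_j|\,dx\le C\eta^2+\eta^{-1}\int_{A_j}u_j^6\,dx$. Since $\eta>0$ is arbitrary, \eqref{L6} gives $\int_{A_j}|f_j|\,dx\to0$. As $\|f_j\|_1=1$, this proves \eqref{L5}.

\medskip

\textbf{Step 3: conclusion.} By \eqref{HLS}, then \eqref{lower} with $E(u_j)\le S^{3/2}$, and finally $G_0\ge0$,
$$\Gamma\big[|f_j|\big]\le S^{-1}\|f_j\|_{6/5}^2\le G_{\nu_j}[f_j]\le G_0\big[|f_j|\big]+R_{\nu_j}[f_j].$$
Subtracting $\Gamma[|f_j|]$ leaves
\begin{equation}\label{key}
0\le H_0\big[|f_j|\big]+R_{\nu_j}[f_j].
\end{equation}
By \eqref{L5} and Lemma \ref{lem:green}, $R_{\nu_j}[f_j]\to R_\nu(x_0,x_0)$. Since $H_0[|f_j|]\le-c_\Om$, this limit is positive, and hence $x_0\notin\partial\Om$. The kernel $H_0$ is then continuous near $(x_0,x_0)$ and negative everywhere, so $\limsup_jH_0[|f_j|]\le H_0(x_0,x_0)$. Now \eqref{key} gives $0\le H_0(x_0,x_0)+R_\nu(x_0,x_0)=m_\nu(x_0)$.
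\end{proof}

\section{The thresholds as functions of the domain}\label{sec:domain}

In this section $i=1$. We first show that the ball has no solution of low energy when $\la$ is close to $\Lambda_1$.

\begin{prop}\label{prop:ball}
Let $\Om$ be a ball and let $\Lambda_1\le\la\le1.004\,\Lambda_1$. Every non-zero solution of \eqref{BN} satisfies $E(u)>S^{3/2}$.
\end{prop}

\begin{proof}
Let $B_r$ be the ball of radius $r$ centred at $0$. By scaling we take $\Om=B_\pi$, so that $\Lambda_1=1$. For $\rho\ge0$ let
\begin{equation}\label{defsigma}
\sigma(\rho)=\inf_{v\in H^1_0(B_\pi)\setminus\{0\}}\frac{\|\nabla v\|_2^2-\rho\|v\|_2^2}{S\|v\|_6^2}.
\end{equation}
As an infimum of non-increasing affine functions, $\sigma$ is non-increasing and concave. Lemma \ref{lem:sigma} gives the following bounds:
$$
\begin{array}{c|ccccc}
\rho&0.25&0.45&0.635&0.82&0.92\\ \hline
\sin(\pi\sqrt\rho)\ge&1&0.859&0.595&0.292&0.1279\\
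\sigma(\rho)\ge&1&0.88&0.65&0.34&0.158
\end{array}
$$

Testing \eqref{BN} with $\vp_1$ shows that $u$ changes sign. Let
$$E_\pm=E(u^\pm)>0,\qquad\rho_\pm=\la\,\big(|\{\pm u>0\}|/|B_\pi|\big)^{2/3}.$$
We may assume that $\rho_-\le\rho_+$. Testing \eqref{BN} with $u^\pm$, then applying Schwarz symmetrisation and a dilation, we find
$$E_\pm=\|\nabla u^\pm\|_2^2-\la\|u^\pm\|_2^2\ge S\sigma(\rho_\pm)E_\pm^{1/3}.$$
Thus $E_\pm^{2/3}\ge S\sigma(\rho_\pm)$. If $\rho_-\le\frac14$, this already gives $E(u)>E_-\ge S^{3/2}$.

Assume that $\rho_->\frac14$. Since $\rho_-^{3/2}+\rho_+^{3/2}\le\la^{3/2}$, H\"older's inequality gives
$$\rho_-+\rho_+\le2^{1/3}\la<1.27,\qquad\rho_-+2\rho_+\le9^{1/3}\la<2.09.$$
So $(\rho_-,\rho_+)$ lies in the convex quadrilateral with vertices
$$(0.25,\,0.25),\quad(0.25,\,0.92),\quad(0.45,\,0.82),\quad(0.635,\,0.635).$$
At these vertices the concave function $7\sigma(\rho_-)+5\sigma(\rho_+)$ is at least $12$, $7.79$, $7.86$ and $7.8$ respectively. It is therefore at least $7.79$ on the quadrilateral. By H\"older's inequality again,
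$$7.79\,S\le7E_-^{2/3}+5E_+^{2/3}\le(7^3+5^3)^{1/3}E(u)^{2/3}<7.77\,E(u)^{2/3},$$
and so $E(u)>S^{3/2}$.
\end{proof}

The next result says that the two thresholds behave like eigenvalues.

\begin{prop}\label{prop:mono}
Let $\theta$ be any of $\Lambda_1$, $\bar\la_1$, $\la_{1,*}$. Then $\theta(c\,\Om)=c^{-2}\theta(\Om)$ for $c>0$, and $\theta(\Om')\le\theta(\Om)$ whenever $\Om\subset\Om'$ are smooth bounded domains.
\end{prop}

\begin{proof}
Rescaling preserves the energy of solutions and the sign of the mass, which gives the first assertion. The second is classical for $\Lambda_1$. For the thresholds, we mark with a prime the objects attached to $\Om'$. Suppose that $\theta(\Om)<\la<\theta(\Om')$ for some $\la$. Then
$$\Lambda_1(\Om')\le\Lambda_1(\Om)<\la<\Lambda_2(\Om')\le\Lambda_2(\Om),$$
where the last inequality holds because $\Lambda_2=\la_2$.

Consider the quadratic form $Q(v)=\|\nabla v\|_2^2-\la\|v\|_2^2$ on $H^1_0(\Om')$. For $f\in L^{6/5}(\Om)$ the function $w=T'_\la f-T_\la f$ is $Q$-orthogonal to $H^1_0(\Om)$. Therefore
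$$q_\la'(f)-q_\la(f)=Q(T'_\la f)-Q(T_\la f)=Q(w).$$
The first eigenfunction $\vp_1$ of $\Om$ satisfies $Q(\vp_1)<0$. If $Q(w)<0$, then $Q$ is negative definite on the plane spanned by $\vp_1$ and $w$, which contradicts $\la<\Lambda_2(\Om')$. Hence $q'_\la(f)\ge q_\la(f)$.

It follows that $\mu'(\la)\le\mu(\la)$ and, letting $f\,dx\rightharpoonup\delta_x$, that $m'_\la\ge m_\la$ in $\Om$. If $\theta=\la_{1,*}$, then $m_\la$ is positive somewhere by Lemma \ref{lem:mass}, and so is $m'_\la$. If $\theta=\bar\la_1$, then $\mu(\la)<S$ by \eqref{lower} and the monotonicity of $\mu$, so Proposition \ref{prop:attain} applies in $\Om'$. In both cases $\theta(\Om')\le\la$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{lower} and Proposition \ref{prop:attain}, for $\la\in I_i$ the conditions $-\infty<\En_\la(\Om)<S^{3/2}$ and $\mu(\la)<S$ are equivalent. When they hold, $\En_\la(\Om)$ equals $\mu(\la)^{3/2}$ and is attained. The function $\mu$ is continuous, non-increasing and at most $S$, and it tends to $0$ at $\Lambda_{i+1}$ by \eqref{gap}. Therefore
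\begin{equation}\label{picture}
\mu=S\ \text{ in }(\Lambda_i,\bar\la_i],\qquad\mu<S\ \text{ in }(\bar\la_i,\Lambda_{i+1}).
\end{equation}
Together with Proposition \ref{prop:lambda}, this proves (2) and the limit in (3). Point (1) follows from Lemma \ref{lem:mass} and Proposition \ref{prop:test}.

Assume now that $\bar\la_i>\Lambda_i$. Let $\nu_j\downarrow\bar\la_i$ and let $u_j$ be a least-energy solution for $\la=\nu_j$. Since $E(u_j)<S^{3/2}$, the equation shows that $(u_j)$ is bounded in $H^1_0(\Om)$. A subsequence converges weakly to a solution $u$ for $\la=\bar\la_i$, with $E(u)\le S^{3/2}$. If $u\ne0$, then $E(u)=S^{3/2}$ by \eqref{lower} and \eqref{picture}, which is (b). If $u=0$, then $m_{\bar\la_i}(x_0)\ge0$ for some $x_0\in\Om$ by Proposition \ref{prop:conc}. By Lemma \ref{lem:mass}, $m_\la(x_0)>0$ for all $\la\in(\bar\la_i,\Lambda_{i+1})$. Hence $\la_{i,*}\le\bar\la_i$, which with (1) gives (a). This proves (3).

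For (4), let $u\ne0$ solve \eqref{BN}. If $\la\in[\Lambda_i,\bar\la_i)$, Proposition \ref{prop:lambda} with $\nu=\bar\la_i$ gives $E(u)>S^{3/2}$. If $\la=\bar\la_i$, then \eqref{lower} gives $E(u)\ge S^{3/2}$, and equality means that (b) occurs. Outside this last case, the value $\En_\la(\Om)=S^{3/2}$ cannot be attained. A sequence of solutions with energies tending to $S^{3/2}$ then has no convergent subsequence in $H^1_0(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Point (1) follows from Proposition \ref{prop:ball}.

Let $\gamma$ be the first Dirichlet eigenvalue of the unit disc. Applying Poincar\'e's inequality on horizontal slices gives $\Lambda_1(\Om_t)\ge\gamma$. For $t>1$, $\Om_t$ contains the cylinder $\{x_1^2+x_2^2<1-t^{-1},\ |x_3|<\sqrt t\}$, so separation of variables gives
$$\Lambda_2(\Om_t)\le\frac\gamma{1-t^{-1}}+\frac{\pi^2}t.$$
Hence $|\Om_t|^{2/3}\big(\Lambda_2(\Om_t)-\Lambda_1(\Om_t)\big)=O(t^{-1/3})$. For large $t$, \eqref{gap} shows that $\mu<S$ in all of $I_1$, that is, $\bar\la_1(\Om_t)=\Lambda_1(\Om_t)$. Since $\la_{1,*}>\Lambda_1$ for every domain by Lemma \ref{lem:mass}, this proves (2).

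For $1\le t\le t'$ we have $\Om_t\subset\Om_{t'}\subset(t'/t)\,\Om_t$. By Proposition \ref{prop:mono},
$$(t/t')^2\,\theta(\Om_t)\le\theta(\Om_{t'})\le\theta(\Om_t)\qquad\text{for }\theta\in\{\Lambda_1,\bar\la_1,\la_{1,*}\}.$$
These three quantities are thus continuous in $t$. By (1) and (2) there is a smallest $t_0$ with $\bar\la_1(\Om_{t_0})=\Lambda_1(\Om_{t_0})$, and $t_0>1$. By Lemma \ref{lem:mass} the inequality $\bar\la_1(\Om_t)<\la_{1,*}(\Om_t)$ holds at $t_0$, and hence near $t_0$. So (3) holds for all $t<t_0$ close to $t_0$.
\end{proof}

We end by locating the error in \cite{CP}. Alternative (b) is excluded there by Proposition 6.3, which adapts an argument of Druet \cite{Druet} and rests on the stability inequality of Proposition 6.2. In terms of the least-energy solution $u$ attached to a minimising weight, that inequality reads
\begin{equation}\label{stab}
\int_\Om u^2|\nabla h|^2dx\ge4\min_{c\in\R}\int_\Om u^6(h-c)^2dx\quad\text{for all }h\in C^\infty(\overline\Om).
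\end{equation}
It holds for the positive minimisers of the coercive case, but for no sign-changing solution. Indeed, take $h=\tanh(u/\ve)$ and let $\ve\to0$. The left-hand side equals $\int_\Om(u/\ve)^2\cosh^{-4}(u/\ve)|\nabla u|^2dx$ and tends to $0$ by dominated convergence. The right-hand side tends to $4\min_c\int_\Om u^6(\operatorname{sign}u-c)^2dx>0$. In the derivation of \eqref{stab}, the maximum of a Rayleigh quotient over a subspace is identified with its maximum over a basis that is orthonormal for the denominator. This would require the basis to diagonalise the numerator as well.

\appendix

\section{The Green's function and the mass}\label{app:mass}

Let $H_0=G_0-\Gamma$. This kernel is continuous in $\Om\times\Om$, and the maximum principle gives
$$G_0\ge0,\qquad H_0\le-c_\Om,\qquad\text{where }c_\Om=(4\pi\operatorname{diam}\Om)^{-1}.$$

\begin{lemme}\label{lem:green}
For $\la\notin\Sp$ we have $G_\la=G_0+R_\la$, where
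\begin{equation}\label{series}
R_\la(x,y)=\sum_n\Big(\frac1{\la_n-\la}-\frac1{\la_n}\Big)\vp_n(x)\vp_n(y).
\end{equation}
The function $R_\la(x,y)$ is jointly continuous in $(\R\setminus\Sp)\times\overline\Om\times\overline\Om$, and it vanishes when $x$ or $y$ lies on $\partial\Om$. In particular $m_\la(x)=H_0(x,x)+R_\la(x,x)$.
\end{lemme}

\begin{proof}
By Parseval's identity, $\sum_n\la_n^{-2}\vp_n(x)^2$ is the squared norm of the linear form $f\mapsto T_0f(x)$ on $L^2(\Om)$. It is continuous in $x\in\overline\Om$, because $T_0$ is bounded from $L^2(\Om)$ to $H^2(\Om)\subset C^{0,1/2}(\overline\Om)$. By Dini's theorem this series converges uniformly in $\overline\Om$. The coefficients in \eqref{series} are $O(\la_n^{-2})$ as $n\to\infty$, uniformly for bounded $\la$. By the Cauchy-Schwarz inequality, the tails of \eqref{series} therefore tend to $0$ uniformly for $x,y\in\overline\Om$ and bounded $\la$. Its sum is the kernel of $T_\la-T_0$, and the lemma follows.
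\end{proof}

The next facts are also in \cite[Appendix C]{CP}. They can be read off from \eqref{series}.

\begin{lemme}\label{lem:mass}
For $x\in\Om$ and $i\ge1$, the function $\la\mapsto m_\la(x)$ is strictly increasing in $I_i$. Moreover $\la_{i,*}<\Lambda_{i+1}$ and $\la_{1,*}>\Lambda_1$.
\end{lemme}

\begin{proof}
For $x=y$, each term of \eqref{series} is non-decreasing in $\la\in I_i$, and the first one is strictly increasing since $\vp_1(x)\ne0$. As $\la\to\Lambda_l$, for any $l\ge1$,
$$m_\la(x)=\frac1{\Lambda_l-\la}\sum_{\la_n=\Lambda_l}\vp_n(x)^2+O(1).$$
Taking $l=i+1$ and a point where the sum is positive gives $\la_{i,*}<\Lambda_{i+1}$. Taking $l=1$ shows that $m_\la(x)\to-\infty$ as $\la\downarrow\Lambda_1$, for every $x\in\Om$. The sets $\{x\in\Om:m_\la(x)\ge0\}$, $\la\in I_1$, are thus nested and have empty intersection. They are compact, since the inequality $R_\la(x,x)\ge c_\Om$ keeps them away from $\partial\Om$. So one of them is empty, and $\la_{1,*}>\Lambda_1$.
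\end{proof}

\section{A Sobolev inequality in the ball}\label{app:ball}

We need the sharp Young inequality of Beckner \cite{Beckner} and Brascamp and Lieb \cite{BL}; see also \cite[Theorem 4.2]{LL}. With $C_p^2=p^{1/p}/p'^{1/p'}$, where $p'$ is the conjugate exponent, it states in $\R^3$ that
\begin{equation}\label{young}
h[f]\le Y\|h\|_3\|f\|_{6/5}^2,\qquad Y=\big(C_{6/5}^2C_3\big)^3=\frac{72}{25\sqrt{15}}<\frac34.
\end{equation}
The case $\rho=\frac14$ of the following lemma is due to Br\'ezis and Nirenberg \cite{BrN}.

\begin{lemme}\label{lem:sigma}
Let $\frac14\le\rho<1$ and $s=\sin(\pi\sqrt\rho)$. The function $\sigma$ of \eqref{defsigma} satisfies
$$\sigma(\rho)\ge\frac{9s}{7+2s}.$$
\end{lemme}

\begin{proof}
Let $k=\pi\sqrt\rho\in[\frac\pi2,\pi)$. After a dilation, $S\sigma(\rho)$ is the infimum of $Q(v)/\|v\|_6^2$ over $H^1_0(B_k)$, where $Q(v)=\|\nabla v\|_2^2-\|v\|_2^2$ is positive definite. By Schwarz symmetrisation we may restrict to radial $v\ge0$. Let $T$ be the Dirichlet inverse of $-\Delta-1$ in $B_k$ and let $q(f)=\int fTf\,dx$. The Cauchy-Schwarz inequality for $Q$, applied to $v$ and $T(v^5)$, gives $\|v\|_6^{12}\le Q(v)\,q(v^5)$. It is thus enough to show that
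\begin{equation}\label{goal}
S\,q(f)\le\Big(1+\frac79\Big(\frac1s-1\Big)\Big)\|f\|_{6/5}^2
\end{equation}
for radial $f\ge0$. By density we may take $f\in C_c^\infty(B_k)$.

\medskip

\textbf{Step 1: $T$ acts on radial functions by convolution.} The function
$$L(x)=\frac{\sin(k-|x|)}{4\pi|x|\sin k}$$
is a fundamental solution of $-\Delta-1$ in $\R^3$. Let $|x|=k$. The average over rotations of $y\mapsto L(x-y)$ is a smooth radial solution of $-\Delta w=w$ in $B_k$, hence a multiple of $\sin|y|/|y|$. Its value at $y=0$ is $L(x)=0$, so it vanishes identically. Thus $L*f=0$ on $\partial B_k$. It follows that $Tf=L*f$ and $q(f)=L[f]$.

\medskip

\textbf{Step 2: an upper bound for $L$.} Write $k=\frac\pi2+a$, so that $s=\cos a$ and $L(x)=\Gamma(x)\cos(|x|-a)/s$. If $a=0$ then $L\le\Gamma$, and \eqref{goal} follows from \eqref{HLS}. Let $a>0$. For $2a\le|x|\le2\pi$ we have $\cos(|x|-a)\le s$. For $|x|=a(1+z)$ with $|z|\le1$, the concavity of the sine gives $\sin^2(az/2)\ge z^2\sin^2(a/2)$, that is, $\cos(az)\le s+(1-s)(1-z^2)$. Since $2k<2\pi$, we obtain
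$$L\le\Gamma+\Big(\frac1s-1\Big)h\quad\text{in }B_{2k},\qquad\text{where }h(x)=\frac{(2a-|x|)^+}{4\pi a^2}.$$
A direct integration gives $\|h\|_3^3=(15\pi^2)^{-1}$, and so
$$\big(SY\|h\|_3\big)^3<\Big(\frac94\Big)^3\frac{\pi^2}{240}<0.469<\Big(\frac79\Big)^3.$$
As $f\ge0$, \eqref{goal} now follows from \eqref{HLS} and \eqref{young}.
\end{proof}

\end{document}
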